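\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Inv}{Inv}

\title[Letter Insertion]{The Chain Formula for Equivariant Schubert Classes Through Letter Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The restriction $\tau_u(v)$ of an equivariant Schubert class of $G/B$ to a fixed point can be written as a sum over subwords (Andersen--Jantzen--Soergel, Billey) or as a sum over certain chains in the Bruhat order (Zara). Zara proved that each chain contributes a positive polynomial in types A, B, and C, and that the two sums can be matched term by term in type A but not in type C.

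We give a short, self-contained proof of his theorem. A double count of the ways to insert one letter into a subword shows that both sums obey the same recursion, and this yields both formulas at once. In type A only one insertion contributes for each subword, and the double count becomes the required bijection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a Borel subgroup $B$ of a connected complex semisimple group $G$ and a maximal compact torus $T\subset B$. Write $W$ for the Weyl group and $\alpha_1,\dots,\alpha_n$ for the simple roots. The group $W$ indexes both the $T$-fixed points of $G/B$ and the equivariant Schubert classes, and restricting the class $\tau_u$ to the point $v$ gives a polynomial $\tau_u(v)$ in the simple roots. Billey's formula (\cite{Bi}, see also \cite[Appendix D]{AJS}) expresses this polynomial as a sum over subwords of a reduced word for $v$.

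Zara \cite{Za2} found a second expression, a sum over certain chains from $u$ to $v$. His main theorem, restated below as Theorem~\ref{thm:main}, consists of this formula (Part~I), the positivity of its terms in types $A$, $B$, and $C$ (Part~II), and a comparison of its terms with Billey's (Part~III). We give a new proof of all three parts. Parts~I and III come from one double count, Lemma~\ref{lem:insert}, and Part~II comes from following one coordinate vector. We assume only three textbook facts about Weyl groups and the usual characterization of $\tau_u$. In particular, we assume no formula for $\tau_u(v)$ and no multiplication rule; Billey's formula is recovered along the way.

In \cite{Za2}, Part~I is obtained as an iterated limit of a formula of Goldin and Tolman \cite{GT}, and Part~II from a case-by-case list of reduced decompositions. Part~III imports a bijection from the separate paper \cite{Za1} and then compares contributions by a further induction. Sabatini and Tolman \cite{ST} reach Parts~I and II through a general theory of Hamiltonian manifolds and their fibrations. They avoid the limit by choosing a separate degree-two class at each vertex of a chain \cite[Section 3]{ST}; see also \cite[Section 8]{MNS}. Our Lemma~\ref{lem:chains} is their device, written in terms of roots.

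Other ingredients also have precedents. Recursion \eqref{eq:chevalley} is the equivariant Chevalley formula (\cite{KK}, \cite[Section 4]{Kn}) for subword sums. Deriving such formulas one letter at a time is familiar from Bott--Samelson varieties, as in \cite{Wi}, and the count of sign changes in Lemma~\ref{lem:insert} is the classical argument behind the exchange property. For the longest permutation $v$, the rule of Section~\ref{sec:typeA} for restoring letters is the greedy rule of Lenart and Sottile for rc-graphs \cite[Section 2]{LS}. What we add is the use of the double count term by term, and for words that need not be reduced. The first gives bijectivity and equality of contributions in a single step. The second identifies the two sums with $\tau_u(v)$.

Section~\ref{sec:prelim} lists the facts we assume. Sections~\ref{sec:subwords} and \ref{sec:chains} establish the recursion for subwords and for chains. In Section~\ref{sec:main} we state the theorem and prove all of it except the type $A$ bijection, which is the subject of Section~\ref{sec:typeA}.

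\section{Words, Roots, and Schubert Classes}
\label{sec:prelim}

We write $\beta\succ0$ when $\beta$ is a positive root. The reflection in $\beta$ is $s_\beta\lambda=\lambda-\langle\lambda,\beta\rangle\beta$, where $\langle\lambda,\beta\rangle=2(\lambda,\beta)/(\beta,\beta)$, and $s_i=s_{\alpha_i}$. Let $\omega_1,\dots,\omega_n$ be the fundamental weights. For $\beta\succ0$, the number $\langle\omega_i,\beta\rangle$ is a nonnegative integer, nonzero exactly when $\alpha_i$ occurs in $\beta$. The least such $i$ is denoted by $h(\beta)$. If $\beta\succ0$ and $\ell(us_\beta)=\ell(u)+1$, where $\ell$ is the length function, we write $u\lessdot us_\beta$. These are the covering relations of the Bruhat order.

A \emph{word} for $v\in W$ is a sequence $I=[i_1,\dots,i_l]$ with $v=s_{i_1}\cdots s_{i_l}$. It is \emph{reduced} if $l=\ell(v)$. The \emph{label} of its $p$th letter is the root
$$r_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}.$$
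Let $\Inv(v)=\{\delta\succ0\mid v^{-1}\delta\prec0\}$, and let $\Lambda_v^-$ be the product of the roots in $\Inv(v)$. We use the following facts \cite[Sections 1.4, 1.7, 5.7]{Hu}.
\begin{enumerate}
\item[(W1)] The only roots whose sign is changed by $s_i$ are $\pm\alpha_i$.
\item[(W2)] For $\beta\succ0$, we have $\ell(us_\beta)>\ell(u)$ if and only if $u\beta\succ0$.
\item[(W3)] The labels of a reduced word for $v$ list $\Inv(v)$ without repetition.
\end{enumerate}

Call a map $f\colon W\to\QQ[\alpha_1,\dots,\alpha_n]$ a \emph{class} if $f(v)\equiv f(s_\delta v)\pmod\delta$ for all $v\in W$ and all $\delta\succ0$. The next statement is standard (\cite{Ar}, \cite{KK}; see \cite[Section 2]{Kn}) and may be read as the definition of $\tau_u$.

\begin{prop}\label{prop:char}
The map $v\mapsto\tau_u(v)$ is the only class that is homogeneous of degree $\ell(u)$, takes the value $\Lambda_u^-$ at $u$, and vanishes at every $v\ne u$ with $\ell(v)\leqslant\ell(u)$.
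\end{prop}

\section{A Recursion for Subwords}
\label{sec:subwords}

Let $I=[i_1,\dots,i_l]$ be a word for $v$, not necessarily reduced. We record a subword by the set $J\subseteq\{1,\dots,l\}$ of positions that it keeps, and write $s_J$ for the ordered product of the corresponding reflections. Put
\begin{gather*}
\cR(u,I)=\{J\mid s_J=u,\ |J|=\ell(u)\},\\
SC(J,I)=\prod_{p\in J}r_p,\qquad S_u(I)=\sum_{J\in\cR(u,I)}SC(J,I).
\end{gather*}
When $I$ is reduced, $S_u(I)$ is the sum in Billey's formula. For a weight $\omega$ and a position $p$, let $J_{>p}=\{q\in J\mid q>p\}$ and
$$c_\omega(J,p)=\langle s_{J_{>p}}\omega,\alpha_{i_p}\rangle .$$
This number does not depend on whether $p$ belongs to $J$.

\begin{lemma}\label{lem:insert}
\textup{(a)} For every subword $J$,
$$s_J\omega-v\omega=\sum_{p\notin J}c_\omega(J,p)\,r_p .$$

\textup{(b)} For every $u\in W$ and every subword $K$ with $|K|=\ell(u)+1$,
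$$\sum_{\substack{p\in K\\ K\setminus\{p\}\in\cR(u,I)}}c_\omega(K,p)=
\begin{cases}
\langle\omega,\beta\rangle&\text{if $K\in\cR(us_\beta,I)$ with $u\lessdot us_\beta$,}\\
0&\text{if there is no such $\beta$.}
\end{cases}$$
\end{lemma}

\begin{proof}
(a) Pass from $s_J\omega$ to $v\omega$ by restoring the omitted letters from left to right. Restoring position $p$ replaces $y\lambda$ by $ys_{i_p}\lambda$, where $y=s_{i_1}\cdots s_{i_{p-1}}$ and $\lambda=s_{J_{>p}}\omega$. This subtracts $\langle\lambda,\alpha_{i_p}\rangle\,y\alpha_{i_p}=c_\omega(J,p)\,r_p$.

(b) Removing $p$ from $K$ multiplies $s_K$ on the right by the reflection in $s_{K_{>p}}^{-1}\alpha_{i_p}$. So both sides vanish unless $s_K=us_\beta$ for some $\beta\succ0$, which we now assume. The positions in the sum are then those $p\in K$ with $s_{K_{>p}}\beta=\pm\alpha_{i_p}$, and for them $c_\omega(K,p)=\pm\langle\omega,\beta\rangle$, with the same sign.

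Apply the letters of $K$ to $\beta$ one at a time, from right to left. By (W1), the positions with sign $+$ are the steps at which the root turns negative, and those with sign $-$ are the steps at which it turns positive again. Hence the sum is $\langle\omega,\beta\rangle$ if the final root $s_K\beta=-u\beta$ is negative, and $0$ otherwise. By (W2), the first case means $\ell(us_\beta)>\ell(u)$. Since $|K|=\ell(u)+1$, this says that $u\lessdot us_\beta$ and $K\in\cR(us_\beta,I)$.
\end{proof}

Multiply (a) by $SC(J,I)$, sum over $J\in\cR(u,I)$, and group the terms according to $K=J\cup\{p\}$. Since $r_p\,SC(J,I)=SC(K,I)$, part (b) gives
\begin{equation}\label{eq:chevalley}
(u\omega-v\omega)\,S_u(I)=\sum_{u\lessdot us_\beta}\langle\omega,\beta\rangle\,S_{us_\beta}(I).
\end{equation}

\section{A Recursion for Chains}
\label{sec:chains}

By a \emph{chain} from $u$ to $v$ we mean an ascending chain of maximal length,
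$$\gamma\colon\quad u=u_0\lessdot u_1\lessdot\dots\lessdot u_m=v,\qquad u_k=u_{k-1}s_{\beta_k},\quad\beta_k\succ0 .$$
Write $h_k=h(\beta_k)$. For $1\leqslant k\leqslant t\leqslant m$, telescoping gives
\begin{equation}\label{eq:telescope}
u_{k-1}\omega_i-u_t\omega_i=\sum_{q=k}^t\langle\omega_i,\beta_q\rangle\,u_{q-1}\beta_q .
\end{equation}
By (W2) this is a nonnegative combination of positive roots, so it vanishes only if all its coefficients do.

Following \cite{Za2}, let $\cC_0(u,v)$ be the set of chains with $h_1\leqslant\dots\leqslant h_m$, and define
\begin{equation}\label{eq:E}
E(\gamma)=\Lambda_v^-\prod_{k=1}^m\frac{\langle\omega_{h_k},\beta_k\rangle}{u_{k-1}\omega_{h_k}-v\omega_{h_k}},
\qquad C_u(v)=\sum_{\gamma\in\cC_0(u,v)}E(\gamma).
\end{equation}
The denominators are nonzero by \eqref{eq:telescope}. The only chain from $v$ to $v$ has no edges, so $C_v(v)=\Lambda_v^-$. With $v$ fixed and $u\ne v$, put
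$$j(u)=\min\{i\mid u\omega_i\ne v\omega_i\},\qquad d(u)=u\omega_{j(u)}-v\omega_{j(u)}\ne0,$$
and let $D(u)$ be the set of $\beta\succ0$ with $u\lessdot us_\beta$ and $\langle\omega_{j(u)},\beta\rangle\ne0$.

\begin{lemma}\label{lem:chains}
Let $u\ne v$. Every chain in $\cC_0(u,v)$ has $h_1=j(u)$. Removing the first edge is a bijection
$$\cC_0(u,v)\longrightarrow\bigsqcup_{\beta\in D(u)}\cC_0(us_\beta,v),$$
and it multiplies $E(\gamma)$ by $d(u)/\langle\omega_{j(u)},\beta_1\rangle$.
\end{lemma}

\begin{proof}
For any chain from $u$ to $v$, equation \eqref{eq:telescope} with $k=1$ and $t=m$ gives $j(u)=\min\{h_1,\dots,h_m\}$. So $h_1$ equals this minimum if and only if $\beta_1\in D(u)$. A sequence is nondecreasing exactly when its first term is its minimum and the remaining terms are nondecreasing. This proves the first two claims, and the last is read off from \eqref{eq:E}.
\end{proof}

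\section{The Chain Formula and Its Positivity}
\label{sec:main}

So far the numbering of the simple roots has been arbitrary. In types $A_n$, $B_n$, and $C_n$, the \emph{standard numbering} is $\alpha_i=x_i-x_{i+1}$ for $i<n$, with $\alpha_n=x_n-x_{n+1}$, $x_n$, and $2x_n$, respectively. The group $W$ permutes the orthonormal vectors $x_i$, with signs in types $B$ and $C$. We have $\omega_j=x_1+\dots+x_j$, except that $\omega_n=\frac12(x_1+\dots+x_n)$ in type $B$. (In type $A$ this holds up to a $W$-invariant vector, which affects none of our formulas.)

\begin{theorem}[Zara \cite{Za2}]\label{thm:main}
Let $u,v\in W$.

\textup{\textbf{[Part I]}} In every type, and for every numbering of the simple roots,
$$\tau_u(v)=\sum_{\gamma\in\cC_0(u,v)}E(\gamma).$$

\textup{\textbf{[Part II]}} With the standard numbering, every $\gamma\in\cC_0(u,v)$ satisfies
\begin{align*}
E(\gamma)&\in\ZZ_{\geqslant0}[\alpha_1,\dots,\alpha_n]&&\text{in types $A$ and $C$,}\\
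E(\gamma)&\in2^{-m}\,\ZZ_{\geqslant0}[\alpha_1,\dots,\alpha_n]&&\text{in type $B$, where $m=\ell(v)-\ell(u)$.}
\end{align*}

\textup{\textbf{[Part III]}} Keep the standard numbering. In type $A$, there are a reduced word $I$ for $v$ and a bijection $F_I\colon\cC_0(u,v)\to\cR(u,I)$ with $E(\gamma)=SC(F_I(\gamma),I)$ for all $\gamma$. In type $C_n$, $n\geqslant2$, one can choose $u$ and $v$ so that $|\cC_0(u,v)|\ne|\cR(u,I)|$ for every reduced word $I$ for $v$.
\end{theorem}

\begin{proof}[Proof of Part I]
Let $I$ be any word for $v$. By \eqref{eq:chevalley} with $\omega=\omega_{j(u)}$, and by Lemma~\ref{lem:chains}, both $X_u=S_u(I)$ and $X_u=C_u(v)$ satisfy
$$X_u=\sum_{\beta\in D(u)}\frac{\langle\omega_{j(u)},\beta\rangle}{d(u)}\,X_{us_\beta}\qquad\text{for all }u\ne v .$$
Descending induction on $\ell(u)$ gives $S_u(I)=\kappa\,C_u(v)$ for all $u$, where $\kappa=S_v(I)/\Lambda_v^-$. For a reduced word $\kappa=1$ by (W3), and so $C_{id}(v)=S_{id}(I)=1$. For an arbitrary word, taking $u=id$ now shows that $\kappa=1$ as well. Thus
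\begin{equation}\label{eq:SC}
C_u(v)=S_u(I)\qquad\text{for every word $I$ for $v$.}
\end{equation}

Taking $I$ reduced, we see that $C_u$ has the degree, normalization, and vanishing required in Proposition~\ref{prop:char}. It remains to check that $C_u(v)\equiv C_u(s_\delta v)\pmod\delta$. Interchanging $v$ and $s_\delta v$ if necessary, assume $\delta\in\Inv(v)$, so that $\delta$ is a label $r_p$ of a reduced word $I$ for $v$. Deleting the $p$th letter leaves a word $I'$ for $s_\delta v$, with labels $r_q$ for $q<p$ and $s_\delta r_q\equiv r_q$ for $q>p$. Modulo $\delta$, the terms of $S_u(I)$ that use position $p$ vanish, and the others are the terms of $S_u(I')$. By \eqref{eq:SC}, $C_u$ is a class, and therefore $C_u=\tau_u$.
\end{proof}

Together with Part~I, equation \eqref{eq:SC} is Billey's formula.

\begin{proof}[Proof of Part II]
Let $w\ne v$ and $j=j(w)$. The signed permutation $v^{-1}w$ fixes $x_1,\dots,x_{j-1}$ and moves $x_j$. Hence $-v^{-1}d(w)=\omega_j-v^{-1}w\,\omega_j$ is one of
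\begin{equation}\label{eq:list}
x_j\pm x_i\ \ (i>j),\qquad 2x_j\ \ (\text{replaced by $x_n$ when $j=n$ in type $B$}),
\end{equation}
and in type $A$ only $x_j-x_i$ occurs. Each of these is a positive root, except that $2x_j$ is twice a positive root in type $B$. Each determines $j$, and no two of them are proportional.

By Lemma~\ref{lem:chains}, applied to the tails of $\gamma$, we have $h_k=j(u_{k-1})$, so the $k$th denominator of $E(\gamma)$ is $d(u_{k-1})$. By \eqref{eq:list} it equals $\delta_k$, or possibly $2\delta_k$ in type $B$, for a root $\delta_k$ with $v^{-1}\delta_k\prec0$. By \eqref{eq:telescope}, $\delta_k\succ0$. Thus $\delta_k\in\Inv(v)$.

If $\delta_k=\delta_t$ with $k<t$, then \eqref{eq:list} forces $h_k=h_t$ and $d(u_{k-1})=d(u_{t-1})$, so $u_{k-1}\omega_{h_k}=u_{t-1}\omega_{h_k}$. This contradicts \eqref{eq:telescope}, because $\langle\omega_{h_k},\beta_k\rangle>0$. So the denominators cancel distinct factors of $\Lambda_v^-$. What remains is a positive integer times a product of positive roots, divided in type $B$ by at most $m$ factors of $2$.
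\end{proof}

\begin{example}[\cite{Za2}]
A factor of $2$ can survive. In $B_2$, the chain $s_2\lessdot s_1s_2\lessdot s_1s_2s_1$ has $\beta_1=x_1+x_2$ and $\beta_2=x_1-x_2$, and it contributes
$$\frac{(x_1-x_2)\,x_1\,(x_1+x_2)}{2x_1\,(x_1+x_2)}=\frac{\alpha_1}{2}.$$
\end{example}

\begin{proof}[Proof of Part III in type $C$]
Put $a=n-1$, $u=s_a$, and $v=s_as_ns_a$. The parabolic subgroup generated by $s_a$ and $s_n$ is dihedral of order $8$, so $I=[a,n,a]$ is the only reduced word for $v$, and $|\cR(u,I)|=2$. There are two chains from $u$ to $v$. The one through $s_ns_a$ has $(\beta_1,\beta_2)=(2x_a,\,x_a+x_n)$, so $h_1=h_2$. The one through $s_as_n$ has $(\beta_1,\beta_2)=(\alpha_n,\alpha_a)$, so $h_1>h_2$. Hence $|\cC_0(u,v)|=1$.
\end{proof}

\section{The Bijection in Type A}
\label{sec:typeA}

Let $v$ be a permutation of $\{1,\dots,n+1\}$. Starting from the identity in one-line notation, move the entry $v(1)$ to the first place by adjacent swaps, then $v(2)$ to the second place, and so on. The entries still waiting to be moved stay in increasing order, so every swap raises the length. We obtain a reduced word $I=I_1I_2\cdots I_n$ for $v$ in which each block $I_j$ is either empty or of the form $[k_j,k_j-1,\dots,j]$.

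\begin{lemma}\label{lem:one}
Let $J$ be a proper subword of $I$. Let $I_j$ be the first block from which $J$ omits a letter, and let $p(J)$ be the rightmost omitted position in that block. Then, for $i\leqslant j$ and $q\notin J$,
$$c_{\omega_i}(J,q)=\begin{cases}1&\text{if $i=j$ and $q=p(J)$,}\\0&\text{otherwise.}\end{cases}$$
Consequently $j(s_J)=j$ and $d(s_J)=r_{p(J)}$.
\end{lemma}

\begin{proof}
Let $q$ lie in the block $I_t$, so that $t\geqslant j\geqslant i$. If $t>i$, then all letters from position $q$ onward exceed $i$, and $c_{\omega_i}(J,q)=\langle\omega_i,\alpha_{i_q}\rangle=0$.

Otherwise $t=j=i$. Let $a\leqslant b$ be the letters in positions $p(J)$ and $q$. Then $s_{J_{>q}}=y\,(s_{a-1}\cdots s_j)\,z$, where $y$ uses only letters greater than $a$, $z$ uses only letters greater than $j$, and the middle factor is empty if $a=j$. Therefore
$$s_{J_{>q}}\omega_j=x_1+\dots+x_{j-1}+x_a .$$
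Its pairing with $\alpha_b=x_b-x_{b+1}$ is $1$ if $b=a$ and $0$ if $b>a$. The last assertion follows from Lemma~\ref{lem:insert}(a).
\end{proof}

\begin{proof}[Proof of Part III in type $A$]
We use descending induction on $\ell(u)$. If $u=v$, each of the two sets has one element, with contribution $\Lambda_v^-$.

Let $u\ne v$. For $J\in\cR(u,I)$ put $J^+=J\cup\{p(J)\}$, and apply Lemma~\ref{lem:insert}(b) with $\omega=\omega_{j(u)}$. By Lemma~\ref{lem:one}, its left side is the number of $J\in\cR(u,I)$ with $J^+=K$. In type $A$ we have $\langle\omega_{j(u)},\beta\rangle=1$ for all $\beta\in D(u)$, so its right side is $1$ if $K\in\cR(us_\beta,I)$ for some $\beta\in D(u)$, and $0$ otherwise. In other words, $J\mapsto J^+$ is a bijection
$$\cR(u,I)\longrightarrow\bigsqcup_{\beta\in D(u)}\cR(us_\beta,I).$$
It multiplies contributions by $r_{p(J)}=d(u)$. So does the bijection of Lemma~\ref{lem:chains}. By induction the two disjoint unions are matched by a bijection that preserves contributions, and hence so are $\cC_0(u,v)$ and $\cR(u,I)$. This completes the proof of Theorem~\ref{thm:main}.
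\end{proof}

Unwinding the induction, $F_I(\gamma)$ is the subword that omits exactly the letters labeled $d(u_0),\dots,d(u_{m-1})$. This is the map used in \cite{Za2}, since each step down the chain deletes the unique letter that turns a reduced word for $u_k$ into one for $u_{k-1}$.

\begin{example}
Take the pair $u=2143$, $v=3421$ considered in \cite{Za2}. The blocks of $I$ are $[2,1]$, $[3,2]$, $[3]$, and the labels are
$$x_2-x_3,\quad x_1-x_3,\quad x_2-x_4,\quad x_1-x_4,\quad x_1-x_2 .$$
The set $\cR(u,I)$ consists of $\{2,3\}$ and $\{2,5\}$. Iterating $J\mapsto J^+$ restores the positions $1,4,5$ in the first case and $1,4,3$ in the second. The resulting chains are
$$2143\lessdot3142\lessdot3412\lessdot3421\qquad\text{and}\qquad2143\lessdot3142\lessdot3241\lessdot3421,$$
with contributions $(x_1-x_3)(x_2-x_4)$ and $(x_1-x_3)(x_1-x_2)$.
\end{example}

\end{document}
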